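\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{{\boldsymbol\varepsilon}}
\newcommand{\sw}{{\mathsf w}}
\newcommand{\sx}{{\mathsf x}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\spp}{{\mathsf p}}
\newcommand{\sff}{{\mathsf f}}
\newcommand{\sn}{{\mathsf n}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Pulsatile Navier--Stokes flow in flexible vessels with elastic walls}
\author{Claude}
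\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\noindent{\bf Abstract.}
We study time-periodic weak solutions of the three-dimensional Navier--Stokes equations in a system of curved and branching vessels. The wall is an elastic membrane, and the equations are posed in the reference domain. The main result is that pulsation of any amplitude dies out exponentially along a vessel, provided the mean flux is small. The limit is the steady flow, which is the Poiseuille flow in a straight vessel. We also solve Leray's problem for an arbitrarily large periodic load. The restriction on the mean flux cannot be removed: at certain fluxes a circular vessel carries self-sustained travelling waves.

\section{Introduction}

The heart ejects blood in strokes, but far from the heart the flow is almost steady. Physiology attributes this smoothing to the elasticity of the arteries. It cannot occur in a rigid pipe, where the flux at a given instant is the same through all sections and Womersley's flows \cite{Wom} pulsate along the whole length.

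Kozlov, Nazarov and Zavorokhin \cite{KNZ} turned this difference into a theorem. They proved that in an infinite straight cylinder with an elastic wall every time-periodic Stokes flow of polynomial growth is the steady Poiseuille flow. This excludes fully developed pulsation, but does not describe what happens to the pulsation produced by a heart or a pump. Their proof uses the Fourier transform along the axis, so it needs linear equations and a straight vessel, which they regard as only a first approximation to an arterial system.

Here we prove the smoothing effect for the Navier--Stokes equations, for large weak solutions, and in curved vessels of variable section. Whatever happens at the inlet, a bounded periodic flow with small mean flux tends to the steady flow at an exponential rate which does not depend on the amplitude. Such flows exist for every square integrable periodic load acting in a bounded part of a branching system. Neither damping in the wall nor the reaction of the surrounding tissue is needed. The bound on the mean flux depends on the amplitude in general, and becomes independent of it as soon as the tissue exerts some friction. Finally, we show that the convective term can destroy the effect. Periodic travelling waves bifurcate from the Poiseuille flow near an explicitly computed flux, so the theorem of \cite{KNZ} does not extend to the Navier--Stokes equations at all fluxes.

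For rigid pipes, the problem of finding a flow which tends to Poiseuille flows in the outlets is known as Leray's problem. The steady case with small flux was treated by Amick \cite{Am} and by Ladyzhenskaya and Solonnikov \cite{LS}, whose Saint-Venant technique we follow. The periodic and almost periodic cases were solved for small data in \cite{BdV} and \cite{BR}; there the limit flow keeps pulsating. For elastic walls, periodic solutions were constructed in \cite{Ca}, \cite{MS} and \cite{Mi}. These papers treat a moving boundary, which we do not, but they concern bounded domains and small loads. Large periodic data were admitted in \cite{BG} for a rigid body on a spring. Linear instabilities of flows in compliant tubes are well known in mechanics, see the review \cite{Ku}, and travelling waves for a one-dimensional model of an artery were found in \cite{KA}.

The main difficulty is to bound the energy flux along the vessel by the viscous dissipation. The pressure of a weak solution is only a distribution in time, the wall has no dissipation of its own, and viscosity does not act on rigid motions of a piece of the vessel. We estimate the pressure in $H^{-1/3}$ and the velocity in $H^{1/3}$ with respect to time. These norms are dual to each other, and the second is just strong enough to control the convective term in three dimensions. The pressure estimate combines a Robin problem, determined by the mass of the wall, with Kato's boundary corrector \cite{Kato}. The elastic energy is estimated by testing with the displacement, as in \cite{MS}, \cite{Mi}. Another treatment of the pressure in localized energy estimates, for rigid walls, can be found in \cite{AZ}.

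\section{Problem statement}
\subsection{Preliminaries}

Let $\cC\subset\mathbb R^3$ be a domain with smooth boundary $\Gamma$ and outward normal $n$. It consists of a bounded Lipschitz domain $G_0$, which may contain any bifurcations and loops, and of $m\ge1$ outlets lying at positive distance from each other. Each outlet has the form $\Psi(\Omega\times(0,\infty))$. Here $\Omega\subset\mathbb R^2$ is a smooth, bounded, simply connected domain, and $\Psi$ is a bi-Lipschitz map with bounded derivatives of all orders $\geq1$ which takes the lateral surface into $\Gamma$. The third component of $\Psi^{-1}$ is denoted by $z$. After rescaling $z$ we may assume that
\begin{equation}\label{long}
\dist(\{z=s\},\{z=s+1/2\})\ge 2\sup_{s'}{\rm diam}\{z=s'\}\quad\mbox{for all } s>0.
\end{equation}
We call $G_0$ and the sets $G_j=\{j-1<z<j\}$, $j\ge1$, \emph{cells}, and put $\Gamma_j=\Gamma\cap\partial G_j$. The number of the outlet is not indicated. Sums over cells extend over all outlets under consideration, and $|i-j|$ is the number of steps from $G_i$ to $G_j$ through adjacent cells. The constants in the Korn, Sobolev and trace inequalities, and in the solution of the divergence equation, are uniform over the cells.

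Fix a period $\Lambda>0$ and let $\T=\mathbb R/\Lambda\mathbb Z$. The velocity $v$, the total pressure $P$ (the hydrodynamic pressure plus $|v|^2/2$) and the wall displacement $u$ satisfy
\begin{gather}
\partial_tv+\curl v\times v-\nu\Delta v+\nabla P=h',\qquad \nabla\cdot v=0\quad\mbox{in }\cC\times\T,\label{NS}\\
\rho\,\partial_t^2u+\mu\,\partial_tu+{\mathcal L}u+(2\nu e(v)-PI)n=\rho h'',\qquad v=\partial_tu\quad\mbox{on }\Gamma\times\T.\label{wall}
\end{gather}
Here $\nu>0$, $e(v)$ is the symmetric part of $\nabla v$, and $\mu\ge0$ is a constant friction coefficient. The membrane operator $\mathcal L$ is given by the form
$$
a(u,\varphi)=\int_\Gamma\big(Q\eps(u):\eps(\overline\varphi)+k\,u_n\overline\varphi_n\big)dS,
$$
where $u=u_\tau+u_nn$ and $\eps(u)$ is the tangential part of the symmetric surface gradient of $u$. The symmetric tensor of elastic moduli $Q$ and the functions $\rho$, $k$ are bounded together with all their derivatives, $Q$ is uniformly positive definite, $\rho\ge\rho_0>0$ and $k\ge0$. The load $h=(h',h'')\in L^2(G_0\times\T)\times L^2(\Gamma_0\times\T)$ represents the heart. It vanishes in the outlets, and its norm is denoted by $\|h\|$.

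For a straight cylinder and $\mu=0$, the linearization of (\ref{NS}), (\ref{wall}) at rest is the system of \cite{KNZ} with a wall of constant thickness. As there, the equations are written in the reference domain. Loading the wall by the total pressure changes (\ref{wall}) by $|\partial_tu|^2n/2$, which is quadratic in the displacement. A correction of this kind is customary for fixed interfaces, cf.\ \cite{Li}, since it preserves the energy balance.

We write $v=\sum_l v^l(x)e^{i\omega t}$ with $\omega=2\pi l/\Lambda$. We put $\tilde v=v-v^0$ and denote by $v^{(K)}$ the partial sum over $|l|\le K$. The mean displacement $u^0$ appears only in the time average of the first equation in (\ref{wall}). This is a linear static problem which has no influence on the flow. We omit it, and \emph{from now on $u$ is the oscillating part of the displacement}.

Let $(\cdot,\cdot)$ be the inner product of $L^2(\cC)$ and
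$$
\langle v,\varphi\rangle=(v,\varphi)+\int_\Gamma\rho\, v\cdot\overline\varphi\,dS,\qquad
d(v,\varphi)=2\nu(e(v),e(\varphi))+\mu\int_\Gamma v\cdot\overline\varphi\,dS .
$$
In $\langle h,\varphi\rangle$ the two integrals contain $h'$ and $h''$ respectively. Let $\cO$ be either $\cC$ or one of its outlets. A \emph{test function} is a field $\varphi\in H^1(\cO)$ with bounded support and $\eps(\varphi)\in L^2(\Gamma)$. If $\cO$ is an outlet, $\varphi$ must vanish near $z=0$, so no condition is imposed on solutions at the inlet. The weak form of (\ref{NS}), (\ref{wall}) is
\begin{equation}\label{weak}
\begin{gathered}
i\omega\langle v^l,\varphi\rangle+d(v^l,\varphi)+a(u^l,\varphi)-(P^l,\nabla\cdot\varphi)+((\curl v\times v)^l,\varphi)=\langle h^l,\varphi\rangle,\\
\nabla\cdot v^l=0,\qquad v^l=i\omega u^l\ \mbox{ on }\Gamma,
\end{gathered}
\end{equation}
for all $l\in\mathbb Z$ and all test functions, with $\varphi=0$ on $\Gamma$ when $l=0$. Here $P^l\in L^2(G_j)$ for all $l$ and $j$. In each cell we use the quantity $\cN_j(v,P,u)=W_j+X_j+\Pi_j+E_j$, where
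$$
W_j=\|v;L^2(\T;H^1(G_j))\|,\qquad E_j=\|\eps(u);L^2(\Gamma_j\times\T)\|,
$$
$$
X_j^2=\sum_{l\ne0}|l|^{2/3}\|v^l;L^2(G_j)\|^2,\qquad \Pi_j^2=\sum_{l\ne0}|l|^{-2/3}\|P^l;L^2(G_j)\|^2 .
$$
A real triple $(v,P,u)$ satisfying (\ref{weak}) is a \emph{bounded solution} in $\cO$ if its \emph{amplitude} $\cA=\sup_j\cN_j$ is finite and the energy inequality
\begin{equation}\label{EI}
\cD_\chi(v)\le\cT_\chi(v,P,u)+\int_\T\langle h,\chi v\rangle dt
\end{equation}
holds for every smooth $\chi=\chi(x)\ge0$ whose support is as for test functions. Here
\begin{gather*}
\cD_\chi(v)=\int_\T\Big(\int_\cO2\nu\chi|e(v)|^2dx+\int_\Gamma\mu\chi|v|^2dS\Big)dt,\\
\cT_\chi(v,P,u)=\int_\T\Big(\int_\cO(Pv-2\nu e(v)v)\cdot\nabla\chi\,dx-\int_\Gamma(Q\eps(u))v_\tau\cdot\nabla\chi\,dS\Big)dt .
\end{gather*}
The pressure term is defined by Parseval's formula, which converges since $\Pi_j$ and $X_j$ are finite. Smooth solutions satisfy (\ref{EI}) with equality. Since $v^0=0$ on $\Gamma$, the flux of $v^0$ is the same through all sections of an outlet. We call it the \emph{mean flux}.

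A \emph{steady flow} is a time independent solution $(V,P_V)$ of (\ref{weak}) with $h=0$ and $\|V\|:=\sup_j\|V;H^1(G_j)\|<\infty$. Thus it solves the stationary Navier--Stokes equations with the no-slip condition. In a straight outlet the Poiseuille flow is an example. For small fluxes $\Phi=(\Phi_1,\dots,\Phi_m)$ with zero sum there is a steady flow $V_\Phi$ in $\cC$ with these fluxes and $\|V_\Phi\|\le C|\Phi|$, see Lemma \ref{Lsteady}.

All constants may depend on $\cC$, $\Lambda$ and the coefficients of the equations. Any other dependence is indicated, and $A\lesssim B$ means $A\le CB$.

\subsection{Main results}

\begin{Theorem}\label{T1}
There exist $\kappa\in(0,1]$ and $\beta>0$ with the following property. Let $(v,P,u)$ be a bounded solution of amplitude $\cA$ in an outlet. Let $V$ be a steady flow in this outlet whose flux equals the mean flux of $v$, and suppose that
\begin{equation}\label{small}
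\|V\|\le\kappa\ \mbox{ if }\mu>0,\qquad (1+\cA)^2\|V\|\le\kappa\ \mbox{ if }\mu=0 .
\end{equation}
Then
\begin{equation}\label{decay}
\cN_j(v-V,P,u)\le C(\cA)e^{-\beta j},\qquad j\ge1 .
\end{equation}
\end{Theorem}

If the mean flux is zero, one can take $V=0$, and no smallness is required at all. The next theorem is the nonlinear counterpart of the main result of \cite{KNZ}.

\begin{Theorem}\label{T2}
Let $(v,P,u)$ be a bounded solution in $\cC$ with $h=0$. Let $V$ be a steady flow in $\cC$ with the same mean fluxes which satisfies {\rm(\ref{small})}. Then $v=V$, $u=0$ and $P-P_V$ is constant.
\end{Theorem}

Leray's problem is solvable for loads of any size.

\begin{Theorem}\label{T3}
For every load $h$ there is $\Phi_*=\Phi_*(\|h\|)>0$ such that the following holds. If $\sum_i\Phi_i=0$ and $|\Phi|\le\Phi_*$, then there is a bounded solution in $\cC$ with mean fluxes $\Phi$ such that $v-V_\Phi\in L^\infty(\T;L^2(\cC))$ and
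$$
\cN_j(v-V_\Phi,P,u)\le C(\|h\|)e^{-\beta j}
$$
in all outlets. In a straight outlet $V_\Phi$ can be replaced in this estimate by the Poiseuille flow. If $\mu>0$, then $\Phi_*$ does not depend on $h$.
\end{Theorem}

Now let $\cC$ be the circular cylinder $r<1$, with Poiseuille flows $V_U=U(1-r^2)e_z$. Let the coefficients be constant and the wall orthotropic, that is,
$$
Q\eps:\eps=Q_{11}\eps_{ss}^2+2Q_{12}\eps_{ss}\eps_{zz}+Q_{22}\eps_{zz}^2+2Q_{33}\eps_{sz}^2,
$$
where $s$ is the arc length on the unit circle. Put $S=(Q_{11}+k)/2-Q_{12}$, $T=Q_{22}-Q_{12}/2$ and
\begin{equation}\label{poly}
{\mathcal P}(\sigma)=36\nu^2\sigma+(T-\rho\sigma)\big(8(T-\rho\sigma)+S-\sigma\big).
\end{equation}

\begin{Theorem}\label{T4}
Let $\mathcal P$ have a simple root $c_0^2$ with $c_0>0$. This holds, for example, if $T>0$, $T\ne\rho S$ and $\nu$ is small. Put $U_0=((1+2\rho)c_0^2-S-2T)/c_0$. Then for every $\eta>0$ and all sufficiently small $\mu\ge0$ there is, for some period $\Lambda$, a bounded solution with $h=0$ of the form
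$$
v=V_U+w(x-cte_z),\qquad |c-c_0|+|U-U_0|+\|w\|<\eta,
$$
where $w$ is periodic and not constant in $z$. In particular, Theorems {\rm\ref{T1}} and {\rm\ref{T2}} are false without a restriction on the mean flux.
\end{Theorem}

The paper is organized as follows. In Sect.~\ref{S3} we state the key estimate, Theorem \ref{Tkey}, deduce Theorems \ref{T1} and \ref{T2} from it, and then prove it by studying the Fourier coefficients. Theorem \ref{T3} is proved in Sect.~\ref{S4} and Theorem \ref{T4} in Sect.~\ref{S5}. The Appendix contains two auxiliary lemmas.

\section{Decay of pulsation along a vessel}\label{S3}

Put $w=v-V$ and $p=P-P_V$. Then $w^0$ has zero flux in each outlet, and
\begin{equation}\label{sys}
\begin{gathered}
i\omega\langle w^l,\varphi\rangle+d(w^l,\varphi)+a(u^l,\varphi)-(p^l,\nabla\cdot\varphi)+(F^l,\varphi)=\langle h^l,\varphi\rangle,\\
\nabla\cdot w^l=0,\qquad w^l=i\omega u^l\ \mbox{ on }\Gamma,
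\end{gathered}
\end{equation}
for the same test functions as in (\ref{weak}). Here
\begin{equation}\label{F}
F=\varpi\times w+\theta\,\curl w\times V
\end{equation}
with $\varpi=\curl v$ and $\theta=1$. In this section and the next, $W_j,X_j,\Pi_j,E_j,\cN_j$ refer to $(w,p,u)$, and
$$
D_j^2=2\nu\|e(w);L^2(G_j\times\T)\|^2+\mu\|w;L^2(\Gamma_j\times\T)\|^2
$$
is the dissipation in a cell. Clearly $D_j\lesssim W_j$. Let $R_j(t)$ be the projection of $w(t)$ in $L^2(G_j)$ onto the rigid motions. By Korn's inequality,
\begin{equation}\label{korn}
\|w-R_j;L^2(\T;H^1(G_j))\|\lesssim D_j .
\end{equation}
For use in Sect.~\ref{S4} we allow in (\ref{F}) any $\theta$ and $\varpi$ such that $|\theta|\le1$ and, on each cell,
\begin{equation}\label{vort}
\varpi=\varpi_j'(x,t)+\varpi_j''(t),\qquad\|\varpi_j';L^2(G_j\times\T)\|\lesssim1+D_j,\qquad\|\varpi_j'';L^2(\T)\|\lesssim W_j .
\end{equation}
If $\|V\|\le1$, then $\varpi=\curl v$ has this form with $\varpi_j''=\curl R_j$.

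Let us rewrite the energy inequality. We take $\varphi=\chi w^l$ in (\ref{sys}) and sum the real parts over $l$. This gives
\begin{equation}\label{ident}
\cD_\chi(w)-\cT_\chi(w,p,u)-\int_\T\langle h,\chi w\rangle dt=-\lim_{K\to\infty}\int_\T(\chi F,w^{(K)})dt .
\end{equation}
Put $N=\curl v\times v$ and $N_V=\curl V\times V$. The same computation for (\ref{weak}) shows that (\ref{EI}) is equivalent to
\begin{equation}\label{EI2}
\lim_{K\to\infty}\int_\T(\chi N,v^{(K)})dt\ge0 .
\end{equation}
We have $F\cdot w^{(K)}=N\cdot v^{(K)}-N\cdot V-N_V\cdot w^{(K)}$ and $-N\cdot V-N_V\cdot w=(\curl w\times V)\cdot w$. Hence (\ref{EI}) is also equivalent to
\begin{equation}\label{rel}
\cD_\chi(w)\le\cT_\chi(w,p,u)+\int_\T\big(\langle h,\chi w\rangle-(\chi\theta\curl w\times V,w)\big)dt
\end{equation}
with $\theta=1$. The cell $G_j$ contributes at most $C\|V\|W_j^2$ to the last term.

\begin{Theorem}\label{Tkey}
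There is $\gamma>0$ with the following property. Let $\|V\|\le1$, and let $(w,p,u)$ satisfy {\rm(\ref{sys})}, {\rm(\ref{F})}, {\rm(\ref{vort})} in $\cO$, with zero mean fluxes and $\sup_j\cN_j<\infty$. Put $H=\|h\|$ if $\cO=\cC$, $H=\max_{j\le5}\cN_j$ if $\cO$ is an outlet, and
$$
Z_j=H^2e^{-\gamma j}+\sum_ie^{-\gamma|i-j|}D_i^2 .
$$

{\rm(i)} $W_j\lesssim D_j+D_j^2$ for $j\ge1$, and $W_0\lesssim D_0+W_1$. If $\mu>0$, then $W_j\le C_\mu D_j$ for all $j$.

{\rm(ii)} $\cN_j\lesssim Z_j^{1/2}+Z_j^3$.

{\rm(iii)} Let $j\ge1$, and let $\chi=\chi(z)$ with $|\chi'|\le2$ on $G_j$. Then the contribution of $G_j$ and $\Gamma_j$ to $\cT_\chi(w,p,u)$ does not exceed $C(Z_j+Z_j^6)$ in absolute value.

All constants except $C_\mu$ are uniform for $\mu$ in bounded subsets of $[0,\infty)$.
\end{Theorem}

The proof is completed in Sect.~\ref{S36}. We first derive the consequences.

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

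We have $D_j\lesssim1+\cA$ and $Z_j\lesssim(1+\cA)^2$. By Theorem \ref{Tkey}(i) and (\ref{small}),
\begin{equation}\label{absorb}
\|V\|W_j^2\lesssim\kappa D_j^2\quad(j\ge1),\qquad \|V\|W_0^2\lesssim\kappa(D_0^2+D_1^2).
\end{equation}
Let $\cO$ be an outlet and $1\le j<J$. In (\ref{rel}) take $\chi(z)$ which rises from $0$ to $1$ inside $G_j$ and returns to $0$ inside $G_J$. For small $\kappa$, (\ref{absorb}) and Theorem \ref{Tkey}(ii), (iii) give
$$
\sum_{j<i<J}D_i^2\lesssim Z_j+Z_j^6+Z_J+Z_J^6 .
$$
The right-hand side is bounded in $J$. Hence $\sum D_i^2<\infty$, so $Z_J\to0$ and $\sum_{i>j}D_i^2\lesssim Z_j+Z_j^6$.

Put $Y_j=\sum_{i\ge j}Z_i$. The definition of $Z_i$ gives $Y_j\lesssim Z_j+\sum_{i>j}D_i^2$. Therefore $Y_j\le C_1(Z_j+Z_j^6)$, where $C_1\ge1$ does not depend on $\cA$. It follows that $Y_1\le C(\cA)$ and
$$
Y_j-Y_{j+1}=Z_j\ge\min\{1,\,Y_j/(2C_1)\}.
$$
After at most $C(\cA)$ steps we have $Y_j\le2C_1$, and from then on $Y_{j+1}\le(1-1/(2C_1))Y_j$. By Theorem \ref{Tkey}(ii), this proves (\ref{decay}) with $e^{-2\beta}=1-1/(2C_1)$.

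Now let $\cO=\cC$ and $h=0$. Take $\chi=1$ on the cells with $j<J$, decreasing to $0$ inside the $J$th cell of each outlet. As above, $\sum_{j<J}D_j^2$ is bounded by a constant times the sum of $Z_J+Z_J^6$ over the outlets. This bound is finite uniformly in $J$, and hence tends to zero. Thus all $D_j$, $Z_j$ and $\cN_j$ vanish, and (\ref{sys}) with $l=0$ gives $\nabla p^0=0$. \qed

\subsection{System for the coefficients}

Fix $l\ne0$ and put $L=|l|$. Until the end of Sect.~\ref{S34} we omit the superscript $l$. Let
\begin{gather*}
\sw_j=\|w;H^1(G_j)\|,\qquad \sx_j=\|w;L^2(G_j)\|+\|w;L^2(\Gamma_j)\|,\qquad \se_j=\|\eps(u);L^2(\Gamma_j)\|,\\
\spp_j=\|p;L^2(G_j)\|,\qquad \sff_j=\|F;L^{6/5}(G_j)\|+\|h;L^2(G_j)\times L^2(\Gamma_j)\|,
\end{gather*}
and $\sn_j=\sw_j+L^{-1/3}(\spp_j+\sff_j)$. A prime on such a quantity means summation over the cells with $|i-j|\le1$, and a star means summation over $|i-j|\le4$. In the next proposition $F$ is arbitrary.

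\begin{Proposition}\label{Pcoef}
Let {\rm(\ref{sys})} hold for this $l$, and let $\sup_j(\sn_j+\se_j)<\infty$. Then
\begin{gather}
\spp_j\lesssim\sum_ie^{-\alpha|i-j|}(L^{1/3}\sw_i+\sff_i),\label{c1}\\
L^{2/3}(\sx_j^2+\se_j^2)\lesssim\sw_j^*\sn_j^*,\label{c2}\\
L^{2/3}\sx_j^2\lesssim L^{-1/6}(\sn_j^*)^2+L^{-1/3}\sff_j^*\sw_j^* .\label{c3}
\end{gather}
If $\cO$ is an outlet, we assume $j\ge6$ and add $e^{-\alpha j}\spp_1$ to the right-hand side of {\rm(\ref{c1})}. The number $\alpha>0$ and the constants do not depend on $l$.
\end{Proposition}

\subsection{Boundary layer and the pressure}\label{S33}

Let $S_\delta=\{x\in\cC:\dist(x,\Gamma)<\delta\}$, where $0<\delta\le\delta_0$ and $\delta_0$ is small. Integrating the trace inequality over surfaces parallel to the boundary, we get
\begin{equation}\label{layer}
\|w;L^r(S_\delta\cap G_j)\|\lesssim\delta^{1/r}\|w;H^1(G_j)\|,\qquad r=2,4 .
\end{equation}
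The following corrector is of the type used in \cite{Kato}.

\begin{Lemma}\label{Lcor}
Let $b\in H^1_{\rm loc}(\overline\cC)^3$ and ${\mathsf b}_j=\|b;H^1(G_j)\|$. There is a solenoidal field $\psi=\psi_\delta[b]$, vanishing outside $S_\delta$, such that $\psi=b_\tau$ on $\Gamma$ and
$$
\delta^{-1/2}\|\psi\|_{L^2(G_j)}+\delta^{-1/4}\|\psi\|_{L^4(G_j)}+\|\psi\|_{L^6(G_j)}+\delta^{1/2}\|\nabla\psi\|_{L^2(G_j)}\lesssim{\mathsf b}_j' .
$$
Its support lies in the $r_0$-neighbourhood of the support of $b$, where $r_0>0$ can be fixed as small as we please.
\end{Lemma}
\begin{proof}
A fine partition of unity and the inverse trace theorem give a field $Y$ with the required support such that $Y=0$ and $\partial_nY=b\times n$ on $\Gamma$, and $\|Y;H^2(G_j)\|\lesssim{\mathsf b}_j'$. On $\Gamma$ we have $\curl Y=n\times(b\times n)=b_\tau$. Put
$$
\psi=\curl\big(\vartheta(\dist(x,\Gamma)/\delta)\,Y\big),
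$$
where $\vartheta$ is smooth, equals $1$ near $0$ and vanishes on $[1/2,\infty)$. Since $Y=0$ on $\Gamma$, we have $\|Y;L^r(S_\delta\cap G_j)\|\lesssim\delta\|\nabla Y;L^r(S_{C\delta}\cap G_j)\|$. It remains to apply (\ref{layer}) and the embedding $H^1\subset L^6$ to $\nabla Y$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{c1})}]
First let $\cO=\cC$. Take $g\in L^2(G_j)$ of norm one, extend it by zero, and solve
\begin{equation}\label{robin}
\Delta q=g\ \mbox{ in }\cC,\qquad \rho\,\partial_nq+q=0\ \mbox{ on }\Gamma .
\end{equation}
The form $\int_\cC|\nabla q|^2+\int_\Gamma\rho^{-1}|q|^2$ is coercive on $H^1(\cC)$, because it is so on each cell. It remains coercive after conjugation with $e^{\phi}$ if $\phi$ is bounded and $|\nabla\phi|$ is small. Together with local elliptic estimates this gives, for some $\alpha>0$,
$$
\|q;H^2(G_i)\|\lesssim e^{-\alpha|i-j|}.
$$
Put $\delta=\delta_0L^{-2/3}$, $\psi=\psi_\delta[\nabla q]$ and $\varphi=\nabla q-\psi$. Then $\nabla\cdot\varphi=g$, and $\varphi=(\partial_nq)n=-\rho^{-1}q\,n$ on $\Gamma$. The local norms of $\varphi$ decay exponentially and those of the solution are bounded, so $\varphi$ can be used in (\ref{sys}).

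The boundary condition in (\ref{robin}) makes the inertia of the fluid cancel that of the wall:
$$
\langle w,\varphi\rangle=\int_\Gamma w_n\overline{(q+\rho\,\partial_nq)}\,dS-(w,\psi)=-(w,\psi).
$$
We list the contributions of the cell $G_i$ to (\ref{sys}), omitting the common factor $Ce^{-\alpha|i-j|}$. By (\ref{layer}) and Lemma \ref{Lcor}, the term $i\omega\langle w,\varphi\rangle$ gives $L\delta\,\sw_i$, the term $d(w,\varphi)$ gives $\delta^{-1/2}\sw_i$, and the terms with $F$ and $h$ give $\sff_i$. The strain $\eps(\varphi)=-\rho^{-1}q\,\eps(n)$ contains no derivatives of $q$. So we can integrate by parts on $\Gamma$ in $a(u,\varphi)$, and this term gives $\|u;L^2(\Gamma_i)\|\lesssim\sw_i$. Since $L\delta+\delta^{-1/2}\lesssim L^{1/3}$, the number $|(p,g)|$ is bounded by the right-hand side of (\ref{c1}).

If $\cO$ is an outlet, we replace $q$ by $\zeta q$. Here $\zeta=0$ for $z<1/3$, $\zeta=1$ for $z>2/3$, and $\partial_n\zeta=0$ on $\Gamma$. One can take $\zeta=\zeta_0-\varrho\,\nabla\varrho\cdot\nabla\zeta_0$, where $\zeta_0(z)$ is an ordinary cut-off function and $\varrho$ is smooth and equals $\dist(x,\Gamma)$ near $\Gamma$. Then $\zeta q$ satisfies the same boundary condition, and $\Delta(\zeta q)=g+g_1$, where $g_1$ is supported in $G_1$ and has $L^2$ norm $\lesssim e^{-\alpha j}$. The same argument gives (\ref{c1}) with the additional term $e^{-\alpha j}\spp_1$.
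\end{proof}

\subsection{The velocity and the strain of the wall}\label{S34}

\begin{proof}[Proof of {\rm(\ref{c2})} and {\rm(\ref{c3})}]
Let $\chi=1$ on $G_j$, with support in $G_j$ and the adjacent cells. Take $\varphi=\chi^2w/(i\omega)$ in (\ref{sys}). Its trace is $\chi^2u$, and ${\rm Re}\,a(u,\chi^2u)\ge c\,\se_j^2-C(\sx_j')^2$. The first term in (\ref{sys}) has modulus $\langle\chi w,\chi w\rangle$. The other terms are at most $CL^{-1}\sw_j'(\sw_j'+\spp_j'+\sff_j')$. Thus
\begin{equation}\label{ea}
\se_j^2\lesssim(\sx_j')^2+L^{-2/3}\sw_j'\sn_j' .
\end{equation}

Next, cover $\overline{G_j}$ by a bounded number of small balls, such that the concentric ball of triple radius either lies in $\cC$ or meets $\cC$ in the region above a graph. Let $\chi$ now equal $1$ on one of these balls and be supported in its double. For $0<\eta\le\eta_0$ let $w_\eta$ be the convolution of $w$ with a mollifier of width $\eta$, shifted by $O(\eta)$ so that only values of $w$ inside $\cC$ are used. Then $\nabla\cdot w_\eta=0$, and near the support of $\chi$
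$$
\|w_\eta\|_{L^2}\lesssim\sx_j',\qquad \eta^{-1}\|w-w_\eta\|_{L^2}+\|w_\eta\|_{H^1}+\eta\|w_\eta\|_{H^2}\lesssim\sw_j' .
$$
The inequality $\|\cdot\|_{L^2(\Gamma)}^2\lesssim\|\cdot\|_{L^2}\|\cdot\|_{H^1}$ then gives
$$
\langle\chi(w-w_\eta),\chi(w-w_\eta)\rangle\lesssim\eta(\sw_j')^2,\qquad\|\chi^2w_\eta;H^1(\Gamma)\|\lesssim\eta^{-1/2}\sw_j' .
$$
In particular, $\langle\chi w,\chi w\rangle\le2|\langle w,\chi^2w_\eta\rangle|+C\eta(\sw_j')^2$. We take $\varphi=\chi^2w_\eta$ in (\ref{sys}), note that $\nabla\cdot\varphi=w_\eta\cdot\nabla\chi^2$, and sum over the balls:
\begin{equation}\label{eb}
L\sx_j^2\lesssim(1+L\eta)(\sw_j')^2+\eta^{-1/2}\se_j'\sw_j'+\sff_j'\sw_j'+\spp_j'\sx_j' .
\end{equation}

Since $\sx_j\lesssim\sw_j\le\sn_j$, (\ref{ea}) implies $\se_j\lesssim\sn_j'$. Now (\ref{eb}) with $\eta=\eta_0L^{-2/3}$ gives (\ref{c2}) for $\sx_j$, and then (\ref{ea}) gives it for $\se_j$. Only cells with $|i-j|\le3$ have been used so far, so $\sx_j'+\se_j'\lesssim L^{-1/3}\sn_j^*$. Inserting this in (\ref{eb}) with $\eta=\eta_0L^{-1}$, we obtain $L\sx_j^2\lesssim L^{1/6}(\sn_j^*)^2+\sff_j^*\sw_j^*$. This is (\ref{c3}).
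\end{proof}

\subsection{Rigid motions}

\begin{proof}[Proof of Theorem {\rm\ref{Tkey}(i)}]
The bound for $W_0$ is Korn's inequality in the union of $G_0$ and $G_1$. The bound $W_j\le C_\mu D_j$ follows from (\ref{korn}), since a rigid motion is controlled by its trace on $\Gamma_j$ (for uniformity in $j$ see Lemma \ref{Lrigid}). For the same reason the time average of $R_j$ is $O(D_j)$, because $w^0=0$ on $\Gamma$. It remains to estimate $\tilde R_j$ for $j\ge1$.

Let $R$ be a rigid motion of norm one in $H^1(G_j)$. Let $\zeta(z)\ge0$ equal $1$ on the middle half of $G_j$ and vanish near its ends, and put $\psi=\psi_\delta[\zeta R]$. For small $r_0$ this is a test function supported in $\overline{G_j}$. The function $y(t)=\langle\tilde w(t),\psi\rangle$ has zero mean. By (\ref{sys}), $-y'$ is the oscillating part of $d(w,\psi)+a(u,\psi)+(F,\psi)$. So $\sup|y|$ is bounded by the $L^1(\T)$ norms of these three terms.

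The first norm is $\lesssim\delta^{-1/2}D_j$. In the second term $\psi_n=0$, and rigid motions have zero strain. Hence $u$ can be replaced by the primitive in $t$ of $\tilde w-\tilde R_j$ with zero mean. The trace $\zeta R_\tau$ of $\psi$ is smooth and independent of $\delta$, so integration by parts on $\Gamma$ and (\ref{korn}) bound the second norm by $CD_j$. For the third term, (\ref{vort}) gives
$$
\|\varpi;L^2((S_\delta\cap G_j)\times\T)\|\lesssim1+D_j+\delta^{1/2}W_j .
$$
Estimating $w$, $V$ and $\psi$ in $L^4(S_\delta\cap G_j)$ by (\ref{layer}) and Lemma \ref{Lcor}, we bound the third norm by $C\delta^{1/2}W_j(1+D_j+\delta^{1/2}W_j)$.

On the other hand, $y(t)$ differs from $\int_\Gamma\rho\zeta\,\tilde R_j(t)\cdot R_\tau\,dS$ by a function whose $L^2(\T)$ norm is $\lesssim D_j+\delta^{1/2}W_j$. We let $R$ run over an orthonormal basis of rigid motions and use Lemma \ref{Lrigid} and (\ref{korn}). The result is
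$$
W_j\lesssim\delta^{-1/2}D_j+\delta^{1/2}(1+D_j)W_j+\delta W_j^2 .
$$
Choose $\delta=\delta_1/(1+W_j)$ with a small constant $\delta_1$. The terms $\delta^{1/2}W_j$ and $\delta W_j^2$ are absorbed by the left-hand side, and $W_j\lesssim(1+W_j)^{1/2}D_j$. Hence $W_j\lesssim D_j+D_j^2$.
\end{proof}

\subsection{Proof of Theorem \ref{Tkey}(ii), (iii)}\label{S36}

For $1<r\le2$ the embedding $L^r(\T)\subset H^{1/2-1/r}(\T)$ and Minkowski's inequality give
\begin{equation}\label{HL}
\sum_{l\ne0}|l|^{1-2/r}\|F^l;L^r(G_j)\|^2\lesssim\|F;L^r(G_j\times\T)\|^2 .
\end{equation}
Let $F_j=\|F;L^{6/5}(G_j\times\T)\|$, with $\|h\|$ added when $j=0$. For $r=6/5$ the weight in (\ref{HL}) is $|l|^{-2/3}$. Summing (\ref{c1}) and (\ref{c2}) over $l$, we therefore obtain
\begin{equation}\label{summed}
\Pi_j\lesssim He^{-\alpha j}+\sum_ie^{-\alpha|i-j|}(W_i+F_i),\qquad X_j^2+E_j^2\lesssim W_j^*(W_j^*+\Pi_j^*+F_j^*).
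\end{equation}
In an outlet this holds for $j\ge6$. For $j\le5$ we use $\cN_j\le H\lesssim Z_j^{1/2}$ instead.

Since $H^{1/3}(\T;L^2)\subset L^6(\T;L^2)$, H\"older's inequality gives
$$
\|w;L^3(G_j\times\T)\|^2\le\|w;L^6(\T;L^2(G_j))\|\,\|w;L^2(\T;L^6(G_j))\|\lesssim(W_j+X_j)W_j .
$$
Consequently, by (\ref{F}) and (\ref{vort}),
\begin{equation}\label{Fest}
\|F;L^{6/5}(G_j\times\T)\|\lesssim(1+W_j)(W_j+X_j)^{1/2}W_j^{1/2}.
\end{equation}

Put $\gamma=\alpha/3$ and $B_j=Z_j^{1/2}+Z_j+\sigma$, where $\sigma>0$. Then $B_i\le e^{\gamma|i-j|}B_j$, and $W_j\lesssim B_j$ by (i). The number
$$
K=1+\sup_j\frac{W_j+X_j}{B_j(1+B_j)^{2/3}}
$$
is finite. By (\ref{Fest}), $F_j\lesssim K^{1/2}B_j(1+B_j)^{4/3}$. Since $7\gamma/3<\alpha$, the first inequality in (\ref{summed}) gives the same bound for $\Pi_j$. The second then gives
$$
X_j^2+E_j^2\lesssim K^{1/2}B_j^2(1+B_j)^{4/3}.
$$
Thus $K\lesssim K^{1/4}$, that is, $K\lesssim1$. Letting $\sigma\to0$, we arrive at $\cN_j+F_j\lesssim Z_j^{1/2}+Z_j^3$. This proves (ii).

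In (iii), the oscillating pressure contributes at most $C\Pi_jX_j$, the viscous stress $CW_j^2$ and the wall $CE_jW_j$. Equation (\ref{sys}) with $l=0$ and the solvability of the divergence equation in $H^1_0(G_j)$ show that $\|p^0-c_j;L^2(G_j)\|\lesssim W_j+F_j$ for some constant $c_j$. This constant contributes nothing, since $w^0$ has zero flux. So the total is $\lesssim(\cN_j+F_j)^2$, which proves (iii). \qed

\section{Flow driven by a periodic load}\label{S4}

Let $V=V_\Phi$ with $\|V\|\le1$. In this section $n$ is a positive integer. Let $\cC_n$ be the union of the cells with $j\le n$, and let $\theta_n$ be its characteristic function. Divide $\cC_n\times\T$ into finitely many products of diameter less than $1/n$, using a partition of each cell and one partition of $\T$. Let $J_n$ replace a function by its averages over these sets, and by zero outside $\cC_n$. The \emph{approximate problem} is (\ref{sys}) in $\cC$, with $\mu$ replaced by $\mu_n=\mu+1/n$ and with
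$$
F=F_n(w)=(J_n\curl(V+w))\times w+\theta_n\curl w\times V .
$$
On each cell $J_n$ is a contraction in $L^2$ which maps functions of $t$ to functions of $t$. So (\ref{vort}) holds uniformly in $n$.

\begin{Proposition}\label{Papp}
There is $\kappa_1=\kappa_1(\|h\|)>0$, independent of $h$ if $\mu>0$, such that for $\|V\|\le\kappa_1$ each approximate problem has a solution $(w_n,p_n,u_n)$ with zero mean fluxes. It satisfies {\rm(\ref{rel})} with $\mu_n$ and $\theta_n$ in place of $\mu$ and $\theta$, and
\begin{equation}\label{unif}
\sum_j\cN_j^2+\|w_n;L^\infty(\T;L^2(\cC))\|^2\le C(\|h\|).
\end{equation}
\end{Proposition}

The proof is given in Sect.~\ref{S43}.

\subsection{Proof of Theorem \ref{T3}}

By (\ref{unif}), $w_n$ is bounded in $L^{10/3}(\cC\times\T)$. Hence $F_n(w_n)$ is bounded in $L^{5/4}(G_j\times\T)$. For $r=5/4$ the weight in (\ref{HL}) is $|l|^{-3/5}$. Summing (\ref{c3}) over $|l|>K$, we obtain
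$$
\sum_{|l|>K}|l|^{2/3}\big(\|w_n^l;L^2(G_j)\|^2+\|w_n^l;L^2(\Gamma_j)\|^2\big)\le C(\|h\|)K^{-1/30}.
$$
Each coefficient $w_n^l$ is bounded in $H^1$. So a subsequence of $w_n$ converges to some $w$ weakly in $L^2(\T;H^1(\cC))$ and, for each $j$, strongly in $H^{1/3}(\T;L^2(G_j))$, $L^2(\Gamma_j\times\T)$ and $L^2(\T;L^3(G_j))$. We may also assume that $\tilde p_n$ converges weakly in $H^{-1/3}(\T;L^2(G_j))$ and $\eps(u_n)$ converges weakly in $L^2(\Gamma_j\times\T)$. If $p_n^0$ is normalized to have zero mean over $G_0$, then it is bounded in each $L^2(G_j)$ by (\ref{sys}), and we may assume that it converges weakly too.

On $L^2(G_j\times\T)$ the $J_n$ are orthogonal projections which tend strongly to the identity. Hence $J_n\curl(V+w_n)\rightharpoonup\curl(V+w)$, and we can pass to the limit in (\ref{sys}). Each term on the right-hand side of (\ref{rel}) pairs a weakly convergent sequence with a strongly convergent one, and the left-hand side is lower semicontinuous. So the limit satisfies (\ref{rel}) with $\theta=1$, and also (\ref{unif}).

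Thus $v=V+w$, $P=P_V+p$ and $u$ form a bounded solution with mean fluxes $\Phi$ and $\cA\le C(\|h\|)$. Choose $\Phi_*$ so small that $\|V_\Phi\|\le\kappa_1$ and (\ref{small}) holds for $V_\Phi$ and for the Poiseuille flows in the straight outlets. If $\mu>0$, this choice does not involve $h$. Theorem \ref{T1} completes the proof. \qed

\subsection{Solvability of the linear problem}

Fix $n$. Let $\mathcal V$ be the space of real solenoidal $w\in L^2(\T;H^1(\cC))$ with $w^0=0$ on $\Gamma$. The mean fluxes of such $w$ vanish, because $w^0\in L^2(\cC)$. Put $M(w)=\sum_jD_j^2$, where $D_j$ is computed with $\mu_n$. Since $\mu_n>0$, $M^{1/2}$ is an equivalent norm on $\mathcal V$.

\begin{Lemma}\label{Llin}
For $F\in L^2(\T;L^{3/2}(\cC_n))$, extended by zero, the system {\rm(\ref{sys})} with friction $\mu_n$ has a solution with $w\in\mathcal V$ and $\sum_j\cN_j^2<\infty$ which depends linearly on $(F,h)$. For $h=0$ the operator $F\mapsto w\in\mathcal V$ is compact.
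\end{Lemma}
\begin{proof}
The constants in this proof may depend on $n$. Let $l\neq0$ and ${\mathcal Z}=\{\varphi\in H^1(\cC):\eps(\varphi)\in L^2(\Gamma)\}$, with the graph norm. The form $B(w,\varphi)=i\omega\langle w,\varphi\rangle+d(w,\varphi)+(i\omega)^{-1}a(w,\varphi)$ satisfies
$$
{\rm Re}\,B(w,w)\ge c\|w\|_{H^1}^2,\qquad|{\rm Im}\,B(w,w)|\ge|\omega|^{-1}a(w,w)-|\omega|\langle w,w\rangle .
$$
Hence $|B(w,w)|\ge c_l\|w\|_{\mathcal Z}^2$. The Lax--Milgram lemma in the solenoidal subspace of $\mathcal Z$ gives $w^l$, and $\|w^l\|_{H^1}\lesssim\|F^l\|_{L^{3/2}}+\|h^l\|$ uniformly in $l$. The divergence maps $\mathcal Z$ onto $L^2(\cC)$, as the field $\nabla q-\psi$ of Sect.~\ref{S33} shows. This yields $p^l\in L^2(\cC)$. For $l=0$ we solve the Stokes problem in $H^1_0(\cC)$. Summation of (\ref{c1}) and (\ref{c2}) gives $\sum_j\cN_j^2<\infty$.

Let $h=0$. Each map $F^l\mapsto w^l\in H^1$ is compact, since the embedding $H^1\subset L^3(\cC_n)$ is compact. By (\ref{c1}) and (\ref{c2}), $\|w^l\|_{L^2}\lesssim|l|^{-1/3}\|F^l\|_{L^{3/2}}$. Therefore
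$$
\|w^l\|_{H^1}^2\lesssim\|F^l\|_{L^{3/2}}\|w^l\|_{L^3}\lesssim|l|^{-1/6}\|F^l\|_{L^{3/2}}^2 .
$$
So the norms of these maps tend to zero, and their direct sum is compact.
\end{proof}

\subsection{Proof of Proposition \ref{Papp}}\label{S43}

Let ${\mathcal K}(w)$ be the solution from Lemma \ref{Llin} with $F=F_n(w)$. The map ${\mathcal K}:{\mathcal V}\to\mathcal V$ is continuous and compact. By the Leray--Schauder theorem it has a fixed point with $M\le M_0$, provided that $w=\lambda{\mathcal K}(w)$ has no solution with $0\le\lambda\le1$ and $M(w)=M_0$. We find such an $M_0>0$ independent of $n$.

Let $w=\lambda{\mathcal K}(w)$. Theorem \ref{Tkey} applies with $\varpi=\lambda J_n\curl(V+w)$, $\theta=\lambda\theta_n$ and the load $\lambda h$. We take $\varphi=w^l$ in (\ref{sys}) and sum over $l$. Since $(\varpi\times w)\cdot w=0$, we get
\begin{equation}\label{apr}
M\lesssim\|h\|W_0+\|V\|\sum_jW_j^2 .
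\end{equation}
If $\mu>0$, then $W_j\le C_\mu D_j$ uniformly in $n$. For small $\|V\|$ this gives $M\lesssim\|h\|^2$, as required.

Let $\mu=0$. Theorem \ref{Tkey}(i) gives $\sum W_j^2\lesssim M+M^2$, but we need a better bound for $W_0$. Along one outlet write $R_j=a_j+b_j\times(x-x_j)$ with $x_j\in G_j$, $j\ge0$. Korn's inequality in pairs of adjacent cells gives, with norms in $L^2(\T)$,
$$
\|b_{j+1}-b_j\|\lesssim M^{1/2},\qquad\|a_{j+1}-a_j\|\lesssim M^{1/2}+\|b_j\| .
$$
For every integer $N\ge1$ there is $j\in[1,N]$ with $D_j^2\le M/N$. For this $j$, Theorem \ref{Tkey}(i) gives $\|a_j\|+\|b_j\|\lesssim M^{1/2}+M/N$. Using this first with $N^2$ in place of $N$, we get $\|b_i\|\lesssim N^2M^{1/2}+M/N^2$ for $0\le i\le N^2$. Using it then with $N$, we estimate $a_0$ and obtain
$$
W_0\lesssim N^3M^{1/2}+M/N .
$$
If $N$ is a large multiple of $1+\|h\|$, then (\ref{apr}) becomes
$$
M\le C_2(1+\|h\|)^4M^{1/2}+C_2\|V\|(1+M)M .
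$$
This excludes $M=M_0:=9C_2^2(1+\|h\|)^8$ as soon as $C_2\|V\|(1+M_0)\le1/3$.

Let $w$ be the fixed point. Since $F\in L^2(\T;L^{3/2})$, the limit in (\ref{ident}) equals $\int_\T(\chi F,w)dt$, and (\ref{rel}) holds with equality. Since $\sum Z_j\lesssim\|h\|^2+M_0$, Theorem \ref{Tkey}(ii) bounds the first term in (\ref{unif}).

In particular, ${\mathcal E}(t)=\frac12\big(\langle\tilde w,\tilde w\rangle+a(u,u)\big)$ is bounded in $L^1(\T)$ uniformly in $n$. We write the energy identity for the partial Fourier sums of $\tilde w$ and pass to the limit, with $n$ fixed:
$$
{\mathcal E}'+d(\tilde w,\tilde w)=\langle\tilde h,\tilde w\rangle-(F,w)+(F,w^0)+(F^0,\tilde w).
$$
Here $(F,w)=(\theta_n\curl w\times V,w)$ and $\|F;L^1(\T;L^{3/2}(G_j))\|\lesssim(1+W_j)W_j$. Hence the $L^1(\T)$ norms of the last three terms are $\lesssim\sum_j(1+W_j)W_j^2$. So ${\mathcal E}'$ is also bounded in $L^1(\T)$, and $\sup{\mathcal E}\le C(\|h\|)$. This proves (\ref{unif}). \qed

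\section{Travelling waves in a circular vessel}\label{S5}

We consider axisymmetric fields without swirl and write $V=U(1-r^2)$ for the Poiseuille profile. Let $\mu=0$ and $c\ne0$. In the problem linearized at $V_U$ we look for solutions
$$
w_z=f(r)e^{\lambda(z-ct)},\qquad w_r=-\lambda g(r)e^{\lambda(z-ct)},\qquad g(r)=\frac1r\int_0^rsf(s)\,ds,
$$
with hydrodynamic pressure $p(r)e^{\lambda(z-ct)}$ and $u=-w/(\lambda c)$. Since $V(1)=0$, the linearized total and hydrodynamic pressures coincide on the wall. The equations in the fluid become
\begin{equation}\label{ode}
\begin{gathered}
\nu(f''+f'/r+\lambda^2f)=\lambda\big((V-c)f-V'g+p\big),\\
p'=\lambda^2(V-c)g-\nu\lambda(f'+\lambda^2g).
\end{gathered}
\end{equation}
We have $\eps_{ss}=u_r$ and $\eps_{zz}=\partial_zu_z$, so the radial and axial equations of the wall read, at $r=1$,
\begin{equation}\label{bc}
\begin{gathered}
(Q_{11}+k+\rho c^2\lambda^2)g-Q_{12}f-c(p+2\nu\lambda g')=0,\\
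(Q_{22}-\rho c^2)f-Q_{12}g+c\nu(f'/\lambda-\lambda g)=0 .
\end{gathered}
\end{equation}
Integration from $r=0$ turns (\ref{ode}) into a Volterra system. Hence the solutions regular on the axis are parametrized by
$$
f_0=f(0),\qquad f_1=(U-c)f(0)+p(0),
$$
and they are entire in $(\lambda,c,U)$. So is $f'/\lambda$, because $f'=0$ for $\lambda=0$. Thus (\ref{bc}) is a $2\times2$ linear system for $(f_0,f_1)$. Its determinant $\Delta(\lambda,c,U)$ is an entire function with real Taylor coefficients.

\begin{Proposition}\label{Pdet}
Under the assumption of Theorem {\rm\ref{T4}} there are real $(c_1,U_1)$ arbitrarily close to $(c_0,U_0)$, and $\xi>0$, such that

{\rm(i)} at $(i\xi,c_1,U_1)$ the system {\rm(\ref{bc})} has rank one;

{\rm(ii)} the map $\mathbb R^2\ni(c,U)\mapsto\Delta(i\xi,c,U)\in\mathbb C$ has nonzero Jacobian at $(c_1,U_1)$;

{\rm(iii)} $\Delta(il\xi,c_1,U_1)\ne0$ for $l=2,3,\dots$
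\end{Proposition}

We prove this in Sect.~\ref{S52}.

\subsection{Proof of Theorem \ref{T4}}

Let $\mathcal H$ be the space of real solenoidal axisymmetric $H^1$ fields without swirl which are $2\pi/\xi$-periodic in $z$ and whose trace has zero mean in $z$. For $w\in\mathcal H$ put $u=-c^{-1}\partial_z^{-1}w$ on $\Gamma$. With all integrals taken over one period, we solve
\begin{equation}\label{tw}
-c\langle\partial_zw,\varphi\rangle+a(u,\varphi)+d(w,\varphi)+(V_U\cdot\nabla w+w\cdot\nabla V_U,\varphi)+(\curl w\times w,\varphi)=0
\end{equation}
for all $\varphi\in\mathcal H$. The last term is a bounded quadratic map ${\mathcal H}\to{\mathcal H}^*$. The integrals over $\Gamma$ in the first two terms are given by Fourier multipliers in $z$ of order at most one. So these two terms are bounded on $\mathcal H\times\mathcal H$, and they vanish for $\varphi=w$. By Korn's inequality, the linear part of (\ref{tw}) is the sum of a coercive and a compact operator, and hence is Fredholm of index zero.

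The linear part acts separately on the harmonics $e^{il\xi z}$. For $l=0$ we have $w=f(r)e_z$ with $f(1)=0$, and the form reduces to $d$, so there is no kernel. For $l\ge1$ and $\mu=0$ the kernel is described by (\ref{ode}), (\ref{bc}) with $\lambda=il\xi$. By (i) and (iii), at $(c,U,\mu)=(c_1,U_1,0)$ the kernel and the cokernel lie in the first harmonic and have complex dimension one.

We apply the Lyapunov--Schmidt reduction, with complements which respect the splitting into harmonics and are complex subspaces in the first one. Near this point, (\ref{tw}) becomes a smooth equation $\Theta(s,c,U,\mu)=0$ with values in $\mathbb C$. Here $s\in\mathbb C$ is the coordinate in the kernel, and $\Theta=0$ for $s=0$. For real $s$ write $\Theta=s\,\Theta_1(s,c,U,\mu)$, with $\Theta_1$ continuous.

The function $\Theta_1(0,c,U,0)$ is the Schur complement of the operator in the first harmonic. It extends holomorphically to complex $(c,U)$ near $(c_1,U_1)$. It vanishes exactly where that operator has a kernel, that is, where $\Delta(i\xi,c,U)=0$. By (ii), $\Delta$ can be taken as a local holomorphic coordinate. Hence $\Theta_1(0,c,U,0)$ is the product of $\Delta^N$, for some $N\ge1$, and a nonvanishing function. By (ii) again, as a map of the real variables $(c,U)$ it has an isolated zero of degree $\pm N$ at $(c_1,U_1)$. By homotopy invariance of the degree, for all small real $s$ and $\mu\ge0$ the equation $\Theta_1=0$ has a real solution $(c,U)$ near $(c_1,U_1)$. For $s\ne0$ we obtain a small solution $w$ of (\ref{tw}) with nonzero first harmonic.

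It remains to check that $v=V_U+w(x-cte_z)$ is a bounded solution with $\Lambda=2\pi/(c\xi)$. Its Fourier coefficients in $t$ are given by the harmonics of $w$. The equations are invariant under rotations about the axis and reflections in planes through it. Averaging over this group removes the symmetry restriction on $\varphi$. The pressure is then recovered in each harmonic, and periodization of test functions gives (\ref{weak}). Here we use that $\curl V_U\times w+\curl w\times V_U$ differs from $V_U\cdot\nabla w+w\cdot\nabla V_U$ by the gradient of a function vanishing on $\Gamma$. The quantities $W_j$, $X_j$, $E_j$ are bounded since $w\in H^1$, and $\Pi_j$ is bounded by (\ref{c1}) and (\ref{HL}). Finally, $v^{(K)}\to v$ in $L^6(G_j\times\T)$ and $\curl v\times v\in L^{3/2}(G_j\times\T)$. So the limit in (\ref{EI2}) is zero, and (\ref{EI}) holds with equality. \qed

\subsection{Long waves. Proof of Proposition \ref{Pdet}}\label{S52}

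Since $V-rV'/2=U$, the system (\ref{ode}) gives, up to $O(\lambda^2)$,
$$
f=f_0+\frac{\lambda f_1r^2}{4\nu},\qquad g=\frac{f_0r}2+\frac{\lambda f_1r^3}{16\nu},\qquad p=f_1-(U-c)f_0 .
$$
We multiply the first equation in (\ref{ode}) by $r$ and integrate, using $V(1)=0$ and $(rg)'=rf$:
$$
\nu f'(1)/\lambda=\int_0^1\big((2V-c)f+p-\nu\lambda f\big)r\,dr .
$$
Therefore the matrix of (\ref{bc}) is
$$
\begin{pmatrix}a_1-c\nu\lambda&-c+\lambda m_1/\nu\\ a_2-c\nu\lambda&c/2+\lambda m_2/\nu\end{pmatrix}+O(\lambda^2),
$$
where $a_1=S+cU-c^2$, $a_2=T-\rho c^2$ and
$$
m_1=\frac{Q_{11}+k}{16}-\frac{Q_{12}}4,\qquad m_2=\frac{a_2}4+\frac{Q_{12}}{16}+\frac{cU}{24}-\frac{c^2}{16}.
$$
For real arguments write $\Delta(i\xi,c,U)=\Delta_0+i\xi\Delta_1$, where $\Delta_0$ and $\Delta_1$ are real-valued analytic functions of $(\xi,c,U)$. At $\xi=0$,
$$
\Delta_0=\frac c2(a_1+2a_2),\qquad\Delta_1=-\frac32\nu c^2+\frac{a_1m_2-a_2m_1}\nu .
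$$
The equation $\Delta_0=0$ defines the curve $cU=c^2-S-2a_2$, and $\partial_U\Delta_0=c^2/2\ne0$. On this curve $a_1=-2a_2$ and $2m_2+m_1=a_2/4-cU/24$. Hence
\begin{equation}\label{neutral}
\Delta_1=-\frac{36\nu^2c^2+a_2(6a_2-cU)}{24\nu}=-\frac{{\mathcal P}(c^2)}{24\nu}.
\end{equation}
So $(c_0,U_0)$ is a nondegenerate zero of $(\Delta_0,\Delta_1)$ at $\xi=0$. The implicit function theorem gives a locally unique analytic curve of zeros $(c(\xi),U(\xi))$, $|\xi|<\xi_0$. If $\xi_0$ is small, then (i) and (ii) hold along this curve for $\xi>0$, since the upper right entry of the matrix and the Jacobian of $(\Delta_0,\Delta_1)$ stay nonzero.

Fix $l\ge2$ and suppose that the analytic function $\Delta(il\xi,c(\xi),U(\xi))$ vanishes identically. By local uniqueness, $(c,U)(l\xi)=(c,U)(\xi)$ for small $\xi$. So the curve is constant, and $\Delta(i\xi,c_0,U_0)=0$ for all real $\xi$. But for a solution $w$ of the linearized problem with $\lambda=i\xi$ and real $c$, the real part of the energy identity gives
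$$
2\nu\|e(w)\|^2=-{\rm Re}\,(w\cdot\nabla V_{U_0},w)\lesssim\|w\|^2,
$$
with $L^2$ norms over $\{r<1,\ 0<z<1\}$. Korn's inequality yields $\xi^2\|w\|^2\le\|\nabla w\|^2\lesssim\|w\|^2$. For large $\xi$ this forces $w=0$ and then $p=0$, a contradiction. Thus for each $l\geq2$ the function has only isolated zeros, and (iii) holds for all but countably many $\xi\in(0,\xi_0)$. \qed

\begin{Remark}
{\rm These waves can occur at low Reynolds numbers. Let $U_0/\nu>12\sqrt6\approx29.4$, and let $b>0$ be a root of $6b^2-U_0b+36\nu^2=0$. Take $\rho$ small, $c_0$ large, $Q_{12}=0$, $T=\rho c_0^2+bc_0$ and $S=c_0^2-(U_0+2b)c_0$. Then ${\mathcal P}(c_0^2)=0$ by (\ref{neutral}), and ${\mathcal P}'(c_0^2)=36\nu^2+c_0(36\rho\nu^2/b-(8\rho+1)b)<0$. So Theorem \ref{T4} applies with this $U_0$. In a rigid pipe the Poiseuille flow is energy stable up to $U/\nu\approx81.5$, see \cite{JC}.}
\end{Remark}

\section{Appendix}

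\begin{Lemma}\label{Lrigid}
Let $j\ge1$ and $\Sigma_j=\Gamma_j\cap\{j-3/4\le z\le j-1/4\}$. Every rigid motion $R$ satisfies $\|R;H^1(G_j)\|\lesssim\|R_\tau;L^2(\Sigma_j)\|$.
\end{Lemma}
\begin{proof}
Up to translations, the maps parametrizing the cells form a precompact family in $C^3$. Their limits are bi-Lipschitz and satisfy (\ref{long}). So it suffices to show that a rigid motion $R\ne0$ cannot be normal to a band $\Sigma$ of this kind. If $R=R_nn$ on $\Sigma$, then $0=\eps(R)=R_n\eps(n)$. The zeros of $R$ lie on a line, so the curvature tensor $\eps(n)$ vanishes on $\Sigma$. Thus $\Sigma$ is a plane annulus, and one of its boundary curves surrounds the other. The distance between these curves is then at most the diameter of the outer one, which contradicts (\ref{long}).
\end{proof}

The next lemma is essentially contained in \cite{Am} and \cite{LS}. We include a proof for our class of domains.

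\begin{Lemma}\label{Lsteady}
If $\sum_i\Phi_i=0$ and $|\Phi|$ is small, there is a steady flow $V_\Phi$ in $\cC$ with fluxes $\Phi$ and $\|V_\Phi\|\lesssim|\Phi|$.
\end{Lemma}
\begin{proof}
In each outlet take the Piola transform of a fixed axial profile which has compact support in $\Omega$ and the required flux. Join these fields in $G_0$ by solving the divergence equation. This gives a solenoidal field $V_0$ which vanishes on $\Gamma$, has fluxes $\Phi$, and satisfies $\|V_0\|\lesssim|\Phi|$.

Let $y\in H^1_0(\cC)$ solve the Stokes problem with a right-hand side in $H^{-1}$ supported in $G_j$ and the adjacent cells. Its flux through every section is zero. Let $i\ge1$ and $|i-j|\ge2$, and let $\cC'$ be the component of $\cC\setminus\overline{G_i}$ which does not contain $G_j$. Test with $\chi y$, where $\chi=1$ on $\cC'$, $\chi=\chi(z)$ on $G_i$ and $\chi=0$ elsewhere. Treating the pressure as at the end of Sect.~\ref{S36}, we get $\|y;H^1(\cC')\|\lesssim\|y;H^1(G_i)\|$. By iteration, $\|y;H^1(G_i)\|$ decays exponentially in $|i-j|$.

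A partition of unity now gives a solution operator for the Stokes problem with zero fluxes which is bounded from uniformly local $H^{-1}$ to uniformly local $H^1$. The convective term is a bounded quadratic map in the opposite direction. For small $|\Phi|$ the contraction principle gives $V_\Phi-V_0$.
\end{proof}

\end{document}
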